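\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sigS}{\mathcal{S}}

\begin{document}

\title{An Elementary Proof of Uniform Approximation for Vapnik--Chervonenkis Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Adams and Nobel proved that, given a Vapnik--Chervonenkis (VC) class of events in a
probability space, a single finite partition can make the boundaries of all the events
uniformly small. Their proof, and the shorter one of van Handel, rest on weak compactness
in $L_2$ and on the dual VC dimension. We give a direct proof that needs neither.
The partition is built by a greedy rule, and the only tools are the definition of
shattering, continuity of the measure, and K\"onig's lemma on trees.
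\end{abstract}

\section{Introduction}

Throughout, $(\X,\sigS,\mu)$ is a probability space and $\C$ is an arbitrary subfamily of
$\sigS$. A finite set $D \subseteq \X$ is \emph{shattered} by $\C$ if each of its subsets
has the form $C \cap D$ with $C \in \C$. The Vapnik--Chervonenkis dimension $\dim(\C)$ is
the supremum of the sizes of the shattered sets \cite{VC71}. When it is finite, $\C$ is
called a VC class.

Say that $C$ \emph{cuts} a measurable set $A$ if both $A \cap C$ and $A \setminus C$ have
positive measure. The boundary of $C$ relative to a finite measurable partition $\pi$ of
$\X$ is
\[
\partial(C:\pi) \ = \ \bigcup \, \{ A \in \pi : C \text{ cuts } A \} .
\]
Following Adams and Nobel \cite{AN12}, call $\C$ \emph{finitely approximable} if to each
$\epsilon > 0$ there corresponds a partition $\pi$ of this kind with
$\mu(\partial(C:\pi)) \leq \epsilon$ for all $C \in \C$. The purpose of this paper is to
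give a simple proof of their main theorem.

\begin{thm}[Adams and Nobel]
\label{Main}
For every probability space $(\X,\sigS,\mu)$ and every $\C \subseteq \sigS$, at least one
of the following holds: (i) $\C$ is finitely approximable; (ii) $\dim(\C) = \infty$.
\end{thm}

Equivalently, a VC class is finitely approximable under each probability measure.
No countability or topological hypothesis is imposed.

The earlier proofs known to us all assume that (i) fails and pass to weak limits, in
$L_2(\mu)$, of indicators of large boundaries. Adams and Nobel \cite{AN12}, building on
\cite{AN10}, first use covering number bounds to reduce to a countable family. They then
take an infinite succession of weak limits and obtain Boolean independent sets by a
backward induction. (Sets are Boolean independent if every finite intersection formed by
taking each set or its complement is non-empty.) Assouad's duality lemma \cite{As83}
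finally converts these into shattered sets. Kwapie\'n \cite{Kw12} follows the same outline.

The simplest earlier proof we know, and the closest to ours, is that of van Handel
\cite[Section 2]{vH13}, who also treats classes of functions. He indexes the boundaries by
the directed set of all finite partitions and uses Alaoglu's theorem to extract a weakly
convergent subnet. The limit is positive on a set over which $\C$ is \emph{weakly dense}:
any finitely many of its subsets of positive measure are cut by a common member of $\C$.
This notion adapts one of Bourgain, Fremlin and Talagrand \cite{BFT78}. Weak density
yields a Boolean independent sequence, and Assouad's lemma again finishes the argument.

The present proof makes no use of function spaces, weak limits, nets or the dual
dimension. It starts from the following observation.

\begin{lem}
\label{Test}
Let $k \geq 1$ be an integer with $\dim(\C) < k$. Every measurable set $R$ of positive
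measure contains measurable sets $A_1,\ldots,A_k$ of positive measure, not necessarily
disjoint or distinct, such that no member of $\C$ cuts all of them.
\end{lem}

The lemma says that a VC class is weakly dense over no set. Its proof is a variant of van
Handel's repeated cutting, arranged to produce a shattered set directly.

The new step is the passage from Lemma \ref{Test} to the partition. Each $C \in \C$ leaves
one of the sets $A_i$ uncut. Remove that set and apply the lemma to what remains, until
the remainder has measure at most $\epsilon$. If the sets $A_i$ are always chosen about as
large as possible, this process must stop. As there are only $k$ alternatives at each
stage, only finitely many sets are ever used, and they generate the required partition.
The greedy rule is borrowed from the classical exhaustion proof of the Hahn decomposition
\cite[Section 29]{Ha50}, and the finiteness argument is K\"onig's lemma \cite{Ko27}.

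\subsection{Overview}

Sections \ref{Brack} and \ref{ULLN} recall two known consequences of Theorem \ref{Main},
concerning bracketing and ergodic sampling. Lemma \ref{Test} and Theorem \ref{Main} are
proved in Section \ref{Proof}, which can be read next and relies on no cited result.

\section{Bracketing of VC Classes}
\label{Brack}

For measurable sets $L \subseteq U$, the bracket $[L,U]$ consists of the sets $C$ with
$L \subseteq C \subseteq U$. It is an $\epsilon$-bracket if
$\mu(U \setminus L) \leq \epsilon$. Call $\C$ \emph{separable} if it has a countable
subfamily $\C_0$ such that the indicator of each member of $\C$ is the pointwise limit of
a sequence of indicators of members of $\C_0$.

\begin{cor}[\cite{AN12}]
\label{Bracket}
For each $\epsilon > 0$, a separable VC class is covered by finitely many
$\epsilon$-brackets.
\end{cor}

\noindent
{\bf Proof:}
Take $\pi$ from Theorem \ref{Main}. Let $N$ be the union of all null sets of the form
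$A \cap C$ or $A \setminus C$ with $A \in \pi$ and $C \in \C_0$. This union is countable,
so $\mu(N) = 0$. For $C \in \C_0$ put
\[
L = \bigcup \{ A \setminus N : A \in \pi, \ \mu(A \setminus C) = 0 \},
\qquad
U = N \cup \bigcup \{ A \in \pi : \mu(A \cap C) > 0 \} .
\]
Then $L \subseteq C \subseteq U$ and $U \setminus L \subseteq N \cup \partial(C:\pi)$.
At most $3^{|\pi|}$ brackets arise in this way. Any sequence in $\C_0$ has infinitely many
terms in one of them, and its pointwise limit, if there is one, lies in that bracket.
Hence the brackets cover $\C$. \qed

\section{Uniform Laws of Large Numbers}
\label{ULLN}

Let $X_1, X_2, \ldots$ be a stationary ergodic process in $(\X,\sigS)$ with marginal
distribution $\mu$, and let $\mu_n$ be the empirical distribution of its first $n$ terms.
The next result goes back to \cite{VC71} for independent samples and to \cite{AN10} for
ergodic samples in Polish spaces.

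\begin{cor}[\cite{AN12}]
For a separable VC class, $\sup_{C \in \C} |\mu_n(C) - \mu(C)| \to 0$ almost surely.
\end{cor}

\noindent
{\bf Proof:}
By bounded convergence the supremum may be restricted to $\C_0$, so it is measurable.
If $C$ lies in an $\epsilon$-bracket $[L,U]$, then
\[
\mu_n(L) - \mu(L) - \epsilon \ \leq \ \mu_n(C) - \mu(C) \ \leq \
\mu_n(U) - \mu(U) + \epsilon .
\]
Apply the ergodic theorem to the finitely many sets $L$ and $U$ given by Corollary
\ref{Bracket}, and let $\epsilon$ tend to zero along a sequence. \qed

\section{Proof of the Main Theorem}
\label{Proof}

Assume that $\dim(\C)$ is finite, and fix an integer $k \geq 1$ with $\dim(\C) < k$.

\subsection{Proof of Lemma \ref{Test}}

Suppose, to the contrary, that any $k$ subsets of $R$ of positive measure are cut by a
common member of $\C$. Start with $A_1 = \cdots = A_k = R$. For each
$I \subseteq \{1,\ldots,k\}$ in turn, choose $C_I \in \C$ cutting all the current sets
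$A_i$, and replace $A_i$ by $A_i \cap C_I$ if $i \in I$, and by $A_i \setminus C_I$ if
$i \notin I$. Every $A_i$ keeps positive measure. After these $2^k$ steps, pick
$x_i \in A_i$. Then $x_i \in C_I$ if and only if $i \in I$. Thus $x_1,\ldots,x_k$ are
distinct and form a shattered set, contradicting $\dim(\C) < k$. \qed

\subsection{Proof of Theorem \ref{Main}}

Fix $\epsilon > 0$. For $\mu(R) > 0$, let $m(R)$ be the least positive integer $m$ such
that the sets in Lemma \ref{Test} can all be taken of measure at least $1/m$. Fix such a
choice $A_1(R),\ldots,A_k(R)$. Sets that serve for $R$ also serve for any superset, so
\begin{equation}
\label{mono}
m(R') \leq m(R) \quad \text{whenever } R' \supseteq R .
\end{equation}
Grow a tree of sets from the root $\X$ as follows. A node $R$ with $\mu(R) \leq \epsilon$
is a leaf. A node $R$ with $\mu(R) > \epsilon$ has the $k$ children
$R \setminus A_1(R), \ldots, R \setminus A_k(R)$.

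\vskip.1in

\noindent
{\bf Finiteness of the tree.}
If the tree were infinite, then by always passing to a child with infinitely many
descendants we would obtain an infinite branch $R_0 \supseteq R_1 \supseteq \cdots$.
Its intersection $R$ has measure at least $\epsilon$, so $m(R)$ is defined, and
(\ref{mono}) gives
\[
\mu(R_n \setminus R_{n+1}) \ \geq \ \frac{1}{m(R_n)} \ \geq \ \frac{1}{m(R)}
\quad \text{for all } n .
\]
This is impossible, because the sets $R_n \setminus R_{n+1}$ are disjoint.

\vskip.1in

\noindent
{\bf Construction of the partition.}
Let $\pi$ be the partition generated by the finitely many sets $A_i(R)$ used in the tree.
Given $C \in \C$, walk down from the root, at each non-leaf node $R$ removing a set
$A_i(R)$ that $C$ does not cut. The walk ends at a leaf $L$. A cell of $\pi$ that is not
contained in $L$ meets one of the removed sets, hence lies inside it, and so is not cut by
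$C$. Therefore $\partial(C:\pi) \subseteq L$, and $\mu(\partial(C:\pi)) \leq \epsilon$.
\qed

\vskip.2in

\noindent
{\bf Remark 1:}
The tree argument is unchanged if the finite number $k$ varies with $R$. It therefore
shows that a family that is weakly dense over no set of positive measure is finitely
approximable. This recovers, for sets, van Handel's stronger result \cite{vH13} that it is
enough for $\C$ to contain no infinite Boolean independent sequence. Indeed, as he
observes, weak density over $R$ lets one choose $C_1$ cutting $R$, then $C_2$ cutting both
resulting pieces, and so on.

\vskip.1in

\noindent
{\bf Remark 2:}
Countable additivity enters the proof only through the inequality
$\mu(\bigcap_n R_n) \geq \epsilon$, and it cannot be dropped. On the positive integers,
let $\mu$ be the average of $\sum_n 2^{-n} \delta_n$ and the finitely additive
$\{0,1\}$-valued measure of a free ultrafilter. The singletons form a class of dimension
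one. Yet every finite partition has an infinite cell of measure at least $1/2$, and some
singleton cuts it.

\vskip.1in

\noindent
{\bf Remark 3:}
No proof can bound the size of $\pi$ in terms of $\dim(\C)$ and $\epsilon$ alone.
Using a construction of Alon, Haussler and Welzl \cite{AHW87}, van Handel
\cite[Proposition 1.7]{vH13} gives a countable class of dimension two for which the number
of $\epsilon$-brackets needed is unbounded as $\mu$ varies, for each $0 < \epsilon < 1/3$.
By the proof of Corollary \ref{Bracket}, that number is at most $3^{|\pi|}$.

\end{document}
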